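\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{maintheorem}{Theorem}[section]
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbf C}
\newcommand{\e}{\epsilon}

\title{Toda, Volterra and KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gieseker's theorem that a limit of the Toda hierarchy
deforms the KdV hierarchy. The invariant ideal of the theorem is written down
explicitly: it says that the Toda operator, plus a constant, is the square of a
difference operator with half the step. The same formula rules out the
exponential bound which Gieseker suggested for the coefficients of his series.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of
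Gieseker \cite{G2}, which settled a conjecture of \cite{G1}. To state it we need
the rings
\[
R_0=\C[w^{(0)},w^{(1)},\dots],\qquad R=R_0[v^{(0)},v^{(1)},\dots],
\]
and the derivation $\partial$ which raises superscripts by one. We write
$v=v^{(0)}$, $w=w^{(0)}$ and $f'=\partial(f)$. As in \cite{G2}, a derivation of
$R[[\e]]$ or $R_0[[\e]]$ is called \emph{tame} if it is $\C[[\e]]$-linear and
commutes with $\partial$. A tame derivation is determined by its values on $v$
and $w$ (on $w$ alone in the case of $R_0[[\e]]$), and these values are
arbitrary.

We take the KdV hierarchy in the Lax form of Gelfand and Dickey
\cite[Chapter 1]{D}. Let $R_0[\partial]$ be the ring of differential operators
with coefficients in $R_0$, and let
\[
H=\partial^2+2w.
\]
For $n\ge0$ let $A_n\in R_0[\partial]$ be the differential part of $H^{n+1/2}$.
It becomes $\partial^{2n+1}$ when all the $w^{(j)}$ are set to zero, and its
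commutator with $H$ has order zero. The hierarchy consists of the elements
\[
K_n=\tfrac12[A_n,H]\in R_0 .
\]
They are linearly independent, the linear term of $K_n$ being
$4^{-n}w^{(2n+1)}$. We have $K_0=w'$ and $4K_1=w'''+12ww'$. The normalization of
KdV in the introduction of \cite{G2} is obtained by using $12w$ as the variable.

For the Toda hierarchy, put $E_j=\exp(j\e\partial)$. Let $S$ be the shift
operator, so that $Sf=E_1(f)S$, and set
\[
L=S+a+S^{-1}b,\qquad a=-2+\e^2v,\qquad b=1+\e^2w .
\]
The Toda derivations are the commuting tame derivations $D_1,D_2,\dots$ of
$R[[\e]]$ given by
\[
D_k(L)=[(L^k)_{<0},L],
\]
where the subscript selects the negative powers of $S$. For instance,
$D_1(a)=E_{-1}(b)-b$ and $D_1(b)=b(a-E_1(a))$. These are the derivations
$\mathcal D_{T_k}$ of \cite{G2}. (The Lax matrix there is the transpose of $L$.
The overall sign is immaterial, and ours agrees with the formula for $T_1$ given
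there.)

For $P\in R_0[[\e]]$, let $\mathcal I_P\subset R[[\e]]$ be the $\e$-adic closure
of the ideal generated by $v-P$ and its derivatives. The quotient
$R[[\e]]/\mathcal I_P$ is $R_0[[\e]]$. We abbreviate the half steps by
$f^{\pm}=E_{\pm1/2}(f)$.

\begin{maintheorem}\label{main}
The equation $y+y^++\e^2yy^+=w$ has a unique solution $y\in R_0[[\e]]$. Let
$P=y+y^-$.
\begin{enumerate}
\item Every $D_k$ preserves $\mathcal I_P$. Hence the $D_k$ induce commuting
tame derivations $\bar D_k$ of $R_0[[\e]]$.
\item For each $n\ge0$ there are integers $c_{n,k}$, with $c_{n,n+1}=1$, such
that
\[
\Lambda_n=-\e^{-2n-1}\sum_{k=1}^{n+1}c_{n,k}\bar D_k
\]
is a tame derivation of $R_0[[\e]]$ and $\Lambda_n(w)\equiv K_n \bmod \e$.
\end{enumerate}
\end{maintheorem}

Thus the $\Lambda_n$ are a commuting deformation of the KdV hierarchy, which is
the assertion of \cite[Theorem 1.1]{G2}. Since the matrix $(c_{n,k})$ is
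unitriangular, $\e\Lambda_0,\e^3\Lambda_1,\dots,\e^{2n-1}\Lambda_{n-1}$ is a basis
of the $\C[[\e]]$-module generated by $\bar D_1,\dots,\bar D_n$. So we also have
the sharper statement \cite[Theorem 4.6.3]{G2}: this module has characteristic
numbers $1,3,\dots,2n-1$, and its leading terms span the first $n$ KdV flows.

Gieseker builds $P$ one power of $\e$ at a time. At each step he must show that
an obstruction is a total derivative, and he does this using theta functions,
degenerating hyperelliptic curves and monodromy. Here no obstruction arises. Our
$P$ is chosen so that
\[
L+4\equiv\bigl(S^{1/2}+S^{-1/2}(1+\e^2y)\bigr)^2 \mod \mathcal I_P ,
\]
and a Lax equation for the square root implies the same Lax equation for the
square. This gives (1). For (2), we choose the $c_{n,k}$ so that the Lax operator
of the combined flow begins with $\e^{2n+1}\partial^{2n+1}$ when $w=0$. This
forces its leading term to be $\e^{2n+1}A_n$ for all $w$. The proof occupies
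\S\S2--4 and quotes nothing beyond the description of KdV above. In \S5, which is
not needed for the proof, we identify $P$ with Gieseker's series and take up his
question about convergence. We do not discuss the Poisson structures of
\cite[\S5]{G2}.

The square root is a classical device. It relates the Toda lattice to the
Volterra, or Kac--van Moerbeke, lattice \cite{KM,M}; for the full hierarchies see
\cite[Chapter 7]{BGHT}, and for Lax operators with fractional shifts see
\cite{LZZ}. Zeng and Rauch-Wojciechowski \cite{ZR} and Morosi and Pizzocchero
\cite{MP} obtained the KdV hierarchy as a limit of linear combinations of
Volterra flows. To my knowledge it has not been observed that Gieseker's ideal is
the Volterra reduction with half the step.

The closest earlier work is that of Lin, Ma and Zeng \cite{LMZ}, which continues
\cite{ZLC}. They use the Toda recursion operator to construct correction terms to
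all orders, and prove that combinations of Toda flows then tend to the KdV flows.
They do not state the invariance in (1). Having found the limit of the flows,
they deduce the limit of the Lax operators by setting the potential to zero,
order by order \cite[Proposition 5]{LMZ}. Our \S4 uses the same device. We
observe that once (1) is known it yields the limit of the flows as well, so that
no recursion operator is needed. For general Fermi--Pasta--Ulam--Tsingou chains,
a relation analogous to $v=P$ is computed to finite order in \cite{GPR}.

\section{Difference Operators}

\subsection{}
The maps $f\mapsto f^\pm$ are mutually inverse automorphisms of $R[[\e]]$ and of
$R_0[[\e]]$. They are the identity modulo $\e$ and commute with tame derivations.
A \emph{difference operator} over either ring is a finite sum $X=\sum f_jZ^j$,
with multiplication determined by $Zf=f^+Z$. We identify $S$ with $Z^2$. The
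\emph{degrees} of $X$ are the $j$ with $f_j\ne0$, and we split
$X=X_{<0}+X_{\ge0}$ according to degree. A tame derivation acts on the
coefficients, and so gives a derivation of the ring of difference operators.

\begin{lemma}\label{degrees}
Let $X$ and $Y$ be commuting difference operators whose coefficients are constant
modulo $\e^2$. Suppose that the degrees of $X$ are even and those of $Y$ lie in
$[-r,r]$. Then $[X_{<0},Y]$ is divisible by $\e^2$, and its degrees lie in
$[-r,r-2]$.
\end{lemma}

\begin{proof}
We have $[X_{<0},Y]=-[X_{\ge0},Y]$. The left side has degrees at most $r-2$, and
the right side has degrees at least $-r$. Divisibility holds because operators
with constant coefficients commute.
\end{proof}

\subsection{}
For completeness we recall why the $D_k$ exist and commute. By
Lemma~\ref{degrees} with $r=2$, the operator $[(L^k)_{<0},L]$, whose degrees are
even, has the form $\e^2(\alpha+S^{-1}\beta)$. So $D_k$ is the tame derivation
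with $D_k(v)=\alpha$ and $D_k(w)=\beta$.

Now let $X=L^j$ and $Y=L^k$. Then $D_j(Y)=[X_{<0},Y]$ and
$D_k(X)=[Y_{<0},X]=[X,Y_{\ge0}]$, whence
\[
D_j(Y_{<0})-D_k(X_{<0})=[X_{<0},Y]_{<0}-[X_{<0},Y_{\ge0}]_{<0}=[X_{<0},Y_{<0}].
\]
By the Jacobi identity,
\[
[D_j,D_k](L)=\bigl[D_j(Y_{<0})-D_k(X_{<0})-[X_{<0},Y_{<0}],\,L\bigr]=0 .
\]

\section{Explicit Construction of the Ideal}

\subsection{}
Write $y=\sum y_m\e^m$. The coefficient of $\e^m$ in $y+y^++\e^2yy^+$ is $2y_m$
plus a differential polynomial in $y_0,\dots,y_{m-1}$ without constant term. So
the equation
\begin{equation}\tag{3.1}\label{defy}
y+y^++\e^2yy^+=w
\end{equation}
has a unique solution. It satisfies $y\equiv w/2 \bmod\e$ and vanishes when all
the $w^{(j)}$ are set to zero. Therefore $P=y+y^-$ satisfies $P\equiv w\bmod\e$
and vanishes there too.

A tame derivation $D$ of $R_0[[\e]]$ can be prescribed arbitrarily on $y$ instead
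of on $w$. Indeed, the $\C[[\e]]$-linear map $D(w)\mapsto D(y)$ is multiplication
by $1/2$ modulo $\e$, and so is bijective.

Let $\sigma:R[[\e]]\to R_0[[\e]]$ be the homomorphism which fixes $R_0[[\e]]$ and
sends $v^{(j)}$ to $\partial^j(P)$. It commutes with $\partial$ and kills
$\mathcal I_P$, and every $f$ is congruent to $\sigma(f)$ modulo $\mathcal I_P$.
Hence $\ker\sigma=\mathcal I_P$. Applying $\sigma$ to coefficients, put
$\bar L=\sigma(L)$.

\subsection{}
Let $u=1+\e^2y$ and
\[
M=Z+Z^{-1}u .
\]
We have $u+u^-=2+\e^2P$ by the definition of $P$, and $uu^+=1+\e^2w$ by
\eqref{defy}. Therefore
\begin{equation}\tag{3.2}\label{square}
M^2=S+(u+u^-)+S^{-1}uu^+=\bar L+4 .
\end{equation}

\begin{theorem}\label{invariance}
For each $k$ there is a tame derivation $\bar D_k$ of $R_0[[\e]]$ with
$\sigma D_k=\bar D_k\sigma$.
\end{theorem}

\begin{proof}
By \eqref{square}, $\bar L^k$ commutes with $M$. Lemma~\ref{degrees} with $r=1$
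shows that
\[
[(\bar L^k)_{<0},M]=\e^2Z^{-1}\gamma
\]
for some $\gamma\in R_0[[\e]]$. Let $\bar D_k$ be the tame derivation with
$\bar D_k(y)=\gamma$. Then $\bar D_k(M)=[(\bar L^k)_{<0},M]$. Applying the
Leibniz rule to \eqref{square}, we get
\begin{equation}\tag{3.3}\label{lax}
\bar D_k(\bar L)=[(\bar L^k)_{<0},\bar L].
\end{equation}
This says that $\bar D_k\sigma(L)=\sigma D_k(L)$, so $\bar D_k\sigma$ and
$\sigma D_k$ agree on $v$ and $w$. Both maps are $\C[[\e]]$-linear, commute with
$\partial$ and satisfy the same Leibniz rule. Hence they are equal.
\end{proof}

It follows that $D_k$ preserves $\ker\sigma=\mathcal I_P$ and induces $\bar D_k$
on the quotient. The $\bar D_k$ commute because the $D_k$ do. This proves
Theorem~\ref{main}(1).

\section{Constructing the Deformation}

\subsection{}
For an operator $X$ with coefficients in $R_0$ or $R_0[[\e]]$, let $X^\circ$ be
the result of setting all the $w^{(j)}$ to zero. This operation respects sums,
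products and the splitting of \S2.1. The following standard fact characterizes
$A_n$.

\begin{lemma}\label{rigid}
If $B\in R_0[\partial]$ satisfies $B^\circ=0$ and $[B,H]\in R_0$, then $B=0$.
\end{lemma}

\begin{proof}
Otherwise let $f\partial^m$ be the term of highest order in $B$. The coefficient
of $\partial^{m+1}$ in $[B,H]$ is $-2f'$, so $f$ is a constant. Then
$f=f^\circ=0$, a contradiction.
\end{proof}

Substituting $\exp(\e\partial/2)$ for $Z$ gives a ring homomorphism from the
difference operators over $R_0[[\e]]$ to $R_0[\partial][[\e]]$. It commutes with
tame derivations and with $X\mapsto X^\circ$. Since $P\equiv w\bmod \e$, in
$R_0[\partial][[\e]]$ we have
\begin{equation}\tag{4.1}\label{limit}
\mathcal L:=\e^{-2}\bar L=\frac{S-2+S^{-1}}{\e^2}+P+S^{-1}w\equiv H \mod\e .
\end{equation}
If $D$ is a tame derivation with $D(w)\equiv\e^mF \bmod \e^{m+1}$, where
$F\in R_0$, then $D$ is divisible by $\e^m$, and for the same reason
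\begin{equation}\tag{4.2}\label{DL}
D(\mathcal L)=D(P)+S^{-1}D(w)\equiv2\e^mF \mod \e^{m+1}.
\end{equation}

\subsection{}
Fix $n\ge0$. We have $\bar L^\circ=S-2+S^{-1}$. The Laurent polynomial
\[
\phi=(S-S^{-1})(S-2+S^{-1})^n
\]
changes sign under $S\mapsto S^{-1}$. So $\phi_{\ge0}-\phi_{<0}$ is invariant
under this substitution, and hence is a polynomial in $S+S^{-1}$. We can
therefore define a monic integer polynomial
$p_n(\lambda)=\sum_{k=0}^{n+1}c_{n,k}\lambda^k$ by
\[
p_n(S-2+S^{-1})=\phi_{\ge0}-\phi_{<0}.
\]

\begin{theorem}\label{kdv}
Let $D=-\sum_{k=1}^{n+1}c_{n,k}\bar D_k$. Then
$D(w)\equiv\e^{2n+1}K_n \bmod \e^{2n+2}$.
\end{theorem}

\begin{proof}
Let $\mathcal B=\frac12p_n(\bar L)-p_n(\bar L)_{<0}$, regarded as an element of
$R_0[\partial][[\e]]$. The first term commutes with $\bar L$, so \eqref{lax}
gives
\begin{equation}\tag{4.3}\label{laxB}
D(\mathcal L)=[\mathcal B,\mathcal L].
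\end{equation}
By the choice of $p_n$,
\begin{equation}\tag{4.4}\label{free}
\mathcal B^\circ=\tfrac12(\phi_{\ge0}-\phi_{<0})+\phi_{<0}=\tfrac12\phi
\equiv\e^{2n+1}\partial^{2n+1} \mod \e^{2n+2}.
\end{equation}

Suppose that $\mathcal B$ and $D(w)$ are both divisible by $\e^m$, as they are
for $m=0$. Let $B\in R_0[\partial]$ and $F\in R_0$ be their coefficients of
$\e^m$. By \eqref{limit} and \eqref{DL}, the coefficient of $\e^m$ in
\eqref{laxB} reads
\[
2F=[B,H].
\]
If $m<2n+1$, then $B^\circ=0$ by \eqref{free}. Lemma~\ref{rigid} gives $B=0$,
hence $F=0$, and we may replace $m$ by $m+1$. So we reach $m=2n+1$. Now
$B^\circ=\partial^{2n+1}=A_n^\circ$, and Lemma~\ref{rigid} applied to $B-A_n$
gives $B=A_n$. Hence $F=\frac12[A_n,H]=K_n$.
\end{proof}

This proves Theorem~\ref{main}(2) and completes the proof of the theorem. The
first polynomials are
\[
p_0=\lambda+2,\qquad p_1=\lambda^2+2\lambda-2,\qquad
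p_2=\lambda^3+2\lambda^2-2\lambda+4 .
\]
They give the combinations $D_1$, $D_2+2D_1$ and $D_3+2D_2-2D_1$ found by
computer in \cite{G1}.

\section{Uniqueness and Convergence}

\subsection{}
The series constructed in \cite{G2} is congruent to $w$ modulo $\e$. The next
result shows that it is our $P$, up to an additive constant.

\begin{proposition}
Let $Q\in R_0[[\e]]$ with $Q\equiv w\bmod\e$. If $D_1$ preserves $\mathcal I_Q$,
then $Q-P\in\C[[\e]]$.
\end{proposition}

\begin{proof}
Let $\delta_Q$ be the tame derivation with
$\delta_Q(w)=(1+\e^2w)(Q-E_1(Q))$. The condition $D_1(v-Q)\in\mathcal I_Q$ reads
\[
\delta_Q(Q)=E_{-1}(w)-w ,
\]
and $P$ satisfies the same equation. The equation is unaffected if we subtract
the constant $Q^\circ$ from $Q$, so we may assume $Q^\circ=0$. Suppose that $Q-P$
has leading term $\e^mF$, with $F\ne0$ and $m\ge1$. We have
$\delta_Q\equiv-\e\partial\bmod\e^2$ and
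$(\delta_Q-\delta_P)(w)\equiv-\e^{m+1}F'\bmod\e^{m+2}$. Hence
\[
0=\delta_Q(Q-P)+(\delta_Q-\delta_P)(P)\equiv-2\e^{m+1}F' \mod \e^{m+2}.
\]
So $F$ is a constant, and $F=F^\circ=0$, a contradiction.
\end{proof}

Write $P=\sum P_n\e^n$. From \eqref{defy} we find $P_0=w$, $P_1=-\frac12w'$ and
\begin{gather*}
P_2=\tfrac18w''-\tfrac14w^2,\qquad P_3=-\tfrac1{48}w'''+\tfrac14ww',\\
P_4=\tfrac1{384}w^{(4)}-\tfrac1{16}ww''-\tfrac3{64}(w')^2+\tfrac18w^3 .
\end{gather*}
In \cite[\S6]{G2}, Gieseker tabulates termwise bounds for $|P_n(g)|$, where $g$
is periodic and $|g^{(j)}|<j!$ for all $j$. For $n=2,3,4$ our formulas give
$1/2$, $3/8$ and $23/64$, in agreement with his entries $.500$, $.375$ and
$.359$.

\subsection{}
Gieseker suggested that these bounds might grow at most exponentially, which
would make the series converge. They do not.

\begin{proposition}
Let $g(x)=\frac12e^{ix}$. There is no $T$ such that $|P_n(g)(x)|\le T^n$ for all
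real $x$ and all $n\ge1$.
\end{proposition}

\begin{proof}
Substitute $g$ for $w$, and put $t=g(x)$ and $q=e^{i\e/2}$. The half step
$f\mapsto f^+$ becomes $t\mapsto qt$. Taking logarithms in $uu^+=1+\e^2t$ gives
\[
\log u=\sum_{j\ge1}l_jt^j,\qquad l_j=\frac{(-1)^{j-1}\e^{2j}}{j(1+q^j)} .
\]
Let $m\ge2$. The coefficient of $t^{m+1}$ in $\e^2P=u+u^--2$ is the Taylor series
in $\e$ of the meromorphic function
\[
(1+q^{-m-1})\bigl(l_{m+1}+l_1l_m+\text{a polynomial in }l_1,\dots,l_{m-1}\bigr).
\]
At $\e=2\pi/m$, the function $l_m$ has a pole, the other $l_j$ with $j\le m+1$
are regular, and neither $l_1$ nor $1+q^{-m-1}$ vanishes. So this Taylor series
has radius of convergence at most $2\pi/m$. If $T$ existed, every Fourier
coefficient of $P(g)$ would converge for $|\e|<1/T$. This fails once
$m>2\pi T$.
\end{proof}

The proof uses only nonzero frequencies, so the conclusion does not depend on the
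additive constant in $P$.

\end{document}
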